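\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openquestion}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\u{{\mathbf u}}
\def\w{{\mathbf w}}
\def\t{{\mathbf t}}

\title{The subword complexities of power-free words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to the usual equivalence of growth functions, which functions are subword complexities of infinite words avoiding a given power. Suppose that the language of $k$-ary $\alpha$-power-free words has growth rate $\gamma>1$, as it does for square-free ternary words and $(\frac73)^+$-power-free binary words. We prove that\\
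-- the complexities of infinite $k$-ary $\alpha$-power-free words are, up to equivalence, exactly the nondecreasing functions $g$ for which $g(n)/n$ is submultiplicative; this class depends on neither $k$ nor $\alpha$, and is smaller than the class of complexities of all aperiodic words;\\
-- every infinite word with growth rate below $\gamma$ and asymptotic critical exponent below $\alpha$ has the same complexity, up to a constant factor, as some $k$-ary $\alpha$-power-free word;\\
-- the growth rates of infinite $k$-ary $\alpha$-power-free words fill the interval $[1,\gamma]$;\\
-- if factors of length $n$ are only required to have periods $\Omega(r(n))$, then the first classification holds with $g(n)/r(n)$ in place of $g(n)/n$.
\end{abstract}

\section{Introduction}

How does the absence of powers in an infinite word restrict the number of its factors? And which powers are forced by a given number of factors? Shallit and Shur \cite{SS} proposed these two questions as a program of research. They showed that all binary $(\frac73)$-power-free words have linear subword complexity. In the ``big'' power-free languages, those of exponential growth, they studied the two extremes: words of small linear complexity and words of exponential complexity. Here we describe the whole range of complexities in every big language.

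For unrestricted words, the description of all complexity functions is a classical problem (see, e.g., \cite{Fer,Cas}). Greenfeld, Moreira, and Zelmanov \cite{GMZ1} solved it up to the equivalence $\approx$ that ignores constant factors in the value and in the argument: the complexities of aperiodic words are the nondecreasing submultiplicative functions of at least linear growth. Related constructions appear in \cite{GMZ2}. The earlier result closest to ours is due to Greenfeld, Leemann, Moreira, and Zelmanov \cite[Theorem~1.8]{GLMZ}. For every nondecreasing unbounded submultiplicative function $f$, they construct a strictly ergodic cube-free subshift of complexity $\approx nf(n)$.

Our main result (Theorem~\ref{t:main}) says that power avoidance has exactly one effect on the equivalence class of the complexity. It replaces the inequality $g(m+n)\le g(m)g(n)$ by
\begin{equation}\label{e:main}
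\frac{g(m+n)}{m+n}\le \frac{g(m)}{m}\cdot\frac{g(n)}{n}.
\end{equation}
Every word of finite critical exponent has complexity equivalent to a nondecreasing solution of \eqref{e:main}. Conversely, every such solution is realized in every big language, even at Dejean's threshold. Example~\ref{x:two} shows that this class lies strictly between the classes of \cite{GLMZ} and \cite{GMZ1}.

The proof rests on two further theorems. Theorem~\ref{t:gauge} gives the exact trade-off between complexity and repetitions when the exponents of factors may grow with their length. Theorem~\ref{t:transfer} encodes words into a given big language, changing their complexity by a constant factor only. Table~\ref{tab1} summarizes the resulting picture.

\begin{table}[!htb]
\caption{Complexities of aperiodic words, up to equivalence. In all rows, $g$ ranges over nondecreasing functions with $g(n)\ge n$.}\label{tab1}
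\begin{center}
\def\arraystretch{1.25}
\begin{tabular}{|l|l|l|}
\hline
Avoidance restriction & Condition on $g$ & Reference\\
\hline
none & $g(n)$ submultiplicative & \cite{GMZ1}\\
\hline
exponent $O(n/r(n))$ at length $n$ & $g(n)/r(n)$ submultiplicative & Theorem~\ref{t:gauge}\\
\hline
finite critical exponent & $g(n)/n$ submultiplicative & Theorem~\ref{t:main}\\
\hline
$k$-ary $\alpha$-power-free, big language & $g(n)/n$ submultiplicative & Theorem~\ref{t:main}\\
\hline
binary $\alpha$-power-free, $2^+\le\alpha\le\frac73$ & $g(n)=O(n)$ & \cite{SS}\\
\hline
\end{tabular}
\end{center}
\end{table}

Section~\ref{s:gauge} deals with the trade-off, and Section~\ref{s:transfer} with the encoding; these two sections are independent. In Section~\ref{s:main} we combine them and derive some consequences.

\subsection{Definitions and notation}

All alphabets are finite, $\Sigma_k=\{0,\ldots,k-1\}$, and logarithms are binary. Infinite words are one-sided unless stated otherwise. Positions start at $0$, and $x[s,t)$ is the factor of $x$ occupying the positions $s,\ldots,t-1$. The \emph{subword complexity} $p_\u(n)$ is the number of length-$n$ factors of $\u$, and $\lim p_\u(n)^{1/n}$ is the \emph{growth rate} of $\u$. The growth rate of a factorial language is defined in the same way. A word is \emph{aperiodic} if it is not eventually periodic; then $p_\u(n)>n$. It is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors.

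A positive integer $q$ is a \emph{period} of a finite word $x$ if any two letters of $x$ at distance $q$ are equal. The \emph{exponent} of $x$ is its length divided by its least period. We write $\rho_\u(n)$ for the least integer that is a period of some length-$n$ factor of $\u$. Thus the \emph{critical exponent} of $\u$ is $\sup n/\rho_\u(n)$, and its \emph{asymptotic critical exponent} is $\limsup n/\rho_\u(n)$.

For real $\beta>1$, a word is \emph{$\beta$-power-free} (resp., \emph{$\beta^+$-power-free}) if none of its factors has exponent $\ge\beta$ (resp., $>\beta$). As in \cite{SS}, the letter $\alpha$ stands for either $\beta$ or $\beta^+$, and $L_{k,\alpha}$ is the language of finite $\alpha$-power-free words over $\Sigma_k$. We call $L_{k,\alpha}$ \emph{big} if its growth rate exceeds $1$. The language $L_{2,\alpha}$ is big exactly when $\alpha\ge(\frac73)^+$ \cite{KS}. For $k\ge3$ and $k\notin\{12,14,\ldots,26\}$, every infinite language $L_{k,\alpha}$ is big \cite{Och,KR,TS,CMR}. For the other eight values of $k$, it follows that $L_{k,\alpha}$ is big whenever $L_{k-1,\alpha}$ is infinite.

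Let $f,g$ be nondecreasing functions from the positive integers to $[1,\infty)$. They are \emph{equivalent}, written $f\approx g$, if there is an integer $C$ such that $f(n)\le Cg(Cn)$ and $g(n)\le Cf(Cn)$ for all $n$. A positive function $h$ is \emph{submultiplicative} if $h(m+n)\le h(m)h(n)$ for all $m,n$. This holds, in particular, when $h(n)^{1/n}$ is nonincreasing.

\section{Subword complexity of words with long periods}\label{s:gauge}

A \emph{gauge} is a real function $r$ on the positive integers such that $r(1)=1$ and both $r(n)$ and $n/r(n)$ are nondecreasing. The condition $\rho_\u(n)=\Omega(r(n))$ says that factors of length $n$ have exponent $O(n/r(n))$. For $r(n)=n$ it means that the critical exponent is finite. For $r(n)=1$ it is empty, which is the setting of \cite{GMZ1}.

\begin{theorem}\label{t:gauge}
Let $r$ be a gauge and let $f$ be nondecreasing. The following are equivalent:
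\begin{enumerate}[(a)]
\item $f\approx p_\u$ for an aperiodic word $\u$ with $\rho_\u(n)=\Omega(r(n))$;
\item $f\approx g$ for a nondecreasing function $g$ such that $g(n)\ge n$ and $g/r$ is submultiplicative.
\end{enumerate}
Moreover, the word in (a) can be chosen uniformly recurrent.
\end{theorem}

We prove the two implications in the next two subsections.

\subsection{How fast the complexity can grow}

The trivial bound $p(Km)\le p(m)^K$ cuts a factor into pieces at arbitrary places. If there are no short periods, we can cut at a sparse set of places that are recognizable from the word itself. We select them by the random minimizer rule known from string algorithms \cite{SWA,KK}.

\begin{proposition}\label{p:ineq}
For every aperiodic word $\u$ and all $n\ge m\ge1$,
\[
p_\u(n)\le 2\rho_\u(m)\left(\frac{2p_\u(4m)}{\rho_\u(m)}\right)^{n/m}.
\]
\end{proposition}

\begin{proof}
Put $\rho=\rho_\u(m)\le m$. The length-$m$ factors at any $\rho$ consecutive positions are distinct, because two equal ones would have a period less than $\rho$.

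Fix a linear order on the length-$m$ factors. Call a position $i$ a \emph{marker} if, among the factors at positions $i,\ldots,i+\rho-1$, the least one is the first or the last. This property depends only on $\u[i,i+2m)$. Every interval $[i,i+\rho)$ contains a marker. Indeed, let the least of the factors at positions $i,\ldots,i+2\rho-2$ occur at position $j$. If $j<i+\rho$, then $j$ is a marker; otherwise $j-\rho+1$ is.

Let $S$ be the set of length-$4m$ factors that start at markers. For a uniformly random order, a given factor of length $4m$ lies in $S$ with probability at most $2/\rho$. So we can fix an order with $|S|\le 2p_\u(4m)/\rho$.

Consider the factor $\u[i,i+n)$, where $i\ge\rho-1$, and put $K=\lfloor n/m\rfloor$. Choose a marker $i_1\in(i-\rho,i]$, and let $i_{j+1}$ be the first marker $\ge i_j+m$. Then $i_{j+1}<i_j+2m$, and the difference $i_{j+1}-i_j$ is determined by the word $\u[i_j,i_j+4m)\in S$. Also $i_K+4m>i+(K+2)m>i+n$. Hence our factor is determined by $i-i_1$ and $K$ elements of $S$. Adding the positions $i<\rho-1$, we get $p_\u(n)\le\rho+\rho|S|^K\le2\rho|S|^{n/m}$.
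\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauge}, (a)$\Rightarrow$(b)]
Let $\rho_\u(m)\ge cr(m)$ for all $m$, where $0<c\le1$. Put
\[
Q(m)=\frac{2p_\u(4m)}{cr(m)}\ge1,\qquad g(n)=2r(n)\min_{1\le m\le n}Q(m)^{n/m}.
\]
The bound in Proposition~\ref{p:ineq} does not decrease when $\rho_\u(m)$ is replaced by a smaller positive number. Since $cr(m)\le r(n)$, this gives $p_\u(n)\le g(n)$. Taking $m=n$ gives $g(n)\le4p_\u(4n)/c$. Thus $g\approx p_\u$ and $g(n)>n$.

The $n$th root of $g(n)/r(n)$ is nonincreasing, so $g/r$ is submultiplicative. Finally, compare $g(n+1)$ with $g(n)$. Each term with $m\le n$ does not decrease, and the new term equals $4p_\u(4n+4)/c\ge g(n)$. So $g$ is nondecreasing.
\end{proof}

\begin{example}\label{x:two}
Let $N_s=2^{2^s}$ for $s\ge1$, and define
\begin{align*}
g_1(n)&=\max\big\{3n,\ \max_s\min\{N_s^{n/N_s},N_s^2\}\big\},\\
g_2(n)&=\max\big\{2n,\ \max_s\min\{n2^{n/N_s},N_s^2\}\big\}.
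\end{align*}
Both functions are nondecreasing, and the $n$th roots of $g_1(n)$ and $g_2(n)/n$ are nonincreasing. So $g_1$ and $g_2(n)/n$ are submultiplicative.

We have $g_1(N_s)=3N_s$ and $g_1(2N_s)\ge N_s^2$. By \cite{GMZ1}, some word $\u$ has $p_\u\approx g_1$, say with constant $C$. \emph{Every} such word contains arbitrarily high powers. Otherwise, Proposition~\ref{p:ineq} with $m=\lfloor N_s/(4C)\rfloor$ would give $p_\u(2CN_s)=O(N_s)$, while $Cp_\u(2CN_s)\ge N_s^2$.

The function $g_2$ makes the same climb more slowly: $g_2(N_s)=2N_s$ and $g_2(N_s\log N_s)\ge N_s^2$. It satisfies \eqref{e:main}. It is not equivalent to any function $nf(n)$ with $f$ nondecreasing, since $g_2(n)/n$ is unbounded but returns to $2$ infinitely often.
\end{example}

\subsection{Words of prescribed complexity}\label{ss:constr}

Let $g$ be as in Theorem~\ref{t:gauge}(b). We build sets of words of length $2^i-1$, containing roughly $g(2^i)/2^i$ words each, by steps of three kinds. The \emph{product} step is that of Smoktunowicz and Bartholdi \cite{SB}. The \emph{merge} and \emph{jump} steps have analogues in \cite{GMZ1}, where they rely on long runs of zeros. Such runs are not available here, and we replace them by powers of carefully chosen periods. For $r(n)=n$ there will be no jumps, so the reader interested only in power-free words can ignore them.

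Put $a_i=\log(g(2^i)/2^i)\ge0$ and $d_i=\log(2^i/r(2^i))$. The assumptions on $g$ and $r$ give
\begin{equation}\label{e:ad}
d_0=0,\qquad d_i\le d_{i+1}\le d_i+1,\qquad a_{i+1}\ge a_i-1,\qquad a_{i+1}+d_{i+1}\le2(a_i+d_i).
\end{equation}
If $d_i<8$, put $h_i=0$. If $d_i\ge8$, let $D_i$ be the largest power of $2$ not exceeding $d_i/4$, and put
\[
h_i=D_i-1,\qquad l(i)=D_i(\lfloor i/D_i\rfloor-1).
\]
In both cases $d_i/8-1\le h_i\le i$.

\begin{lemma}\label{l:levels}
\leavevmode
\begin{enumerate}[(a)]
\item If $d_i\ge8$, then $i-l(i)\ge h_i+1\ge2$, $l(i)>i/2$, and $2^{l(i)}\ge r(2^i)$.
\item For each $j$, the numbers $l(i)$ with $l(i)\le j<i$ take at most four values.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows from $D_i\le i-l(i)<2D_i\le d_i/2$ and $d_i\le i$. For (b), let $i_0$ be the least index in question, let $i$ be any such index, and put $D=D_{i_0}$. Then $d_i-d_{i_0}\le i-i_0<i-l(i)<d_i/2$. So $d_{i_0}\le d_i<2d_{i_0}$, and $D_i\in\{D,2D\}$. Hence $l(i)$ is a multiple of $D$ in the interval $(j-4D,j]$.
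\end{proof}

\begin{lemma}\label{l:b}
There are integers $b_i\ge2$ $(i\ge1)$, with differences $\delta_i=b_{i+1}-b_i$, such that
\begin{enumerate}[(a)]
\item $-1\le\delta_i\le\max\{b_i-1,h_i\}$;
\item if $\delta_i=-1$, then $\delta_{i+1}\le0$;
\item $b_i\le a_i+4$ and $b_{i+4}\ge a_i-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_i=\lceil a_i\rceil+2$, $b_1=e_1$, and
\[
b_{i+1}=\min\big\{e_{i+1},\ b_i+\max\{b_i-1,h_i\}\big\}.
\]
Then $2\le b_i\le a_i+3$, and (a) holds. Given $i$, let $j\le i+4$ be the largest index with $b_j=e_j$. All steps from $j$ to $i+4$ use the second term of the minimum. If $j\ge i$, then $b_{i+4}\ge e_j\ge a_i-4$. If $j<i$, then
\[
b_{j+1}-1\ge e_j-1+h_j\ge(a_j+d_j)/8,
\]
and each of the next $i+3-j$ steps at least doubles $b-1$. By \eqref{e:ad}, $b_{i+4}\ge2^{i-j}(a_j+d_j)\ge a_i$.

Now raise every strict local minimum of the sequence by $1$. This replaces each pair $(-1,\delta)$ of consecutive differences with $\delta>0$ by $(0,\delta-1)$. The new sequence satisfies (a)--(c).
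\end{proof}

Our alphabet consists of two \emph{separators} $0,1$ and $2^{b_1}$ other letters, which form the set $W_1$. Let $s_i=i\bmod2$. We define sets $W_i$ of $2^{b_i}$ words of length $2^i-1$, called \emph{blocks of level $i$}. In each $W_i$ we fix two distinct blocks $y_i,z_i$. Step $i$ produces $W_{i+1}$ as follows.
\begin{itemize}
\item \emph{Merge} ($\delta_i=-1$). Split $W_i$ into disjoint ordered pairs $(x,x')$, and let $W_{i+1}$ consist of the words $xs_ix'$.
\item \emph{Product} ($0\le\delta_i<b_i$). Choose $C_i\subset W_i$ of size $2^{\delta_i}\le|W_i|/2$, as specified below, and put $W_{i+1}=C_is_iW_i$.
\item \emph{Jump} ($\delta_i\ge b_i$). Here $2\le\delta_i\le h_i$, so $l=l(i)$ is defined. Let $t=2^{i-l}\ge4$ and
\[
J_i=\{(z_l0)^j\,y_l\,(0z_l)^{t-1-j}\ :\ t/4\le j<3t/4\}.
\]
These are $t/2\ge2^{h_i}$ words of length $2^i-1$. Choose any $C_i\subseteq J_i$ of size $2^{\delta_i}$, and put $W_{i+1}=C_is_iW_i$.
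\end{itemize}
To choose $C_i$ in a product step, list the blocks built so far by increasing level, keeping a fixed order within each level. The \emph{target} of the step is the first block that does not occur in all words of $W_i$. We put into $C_i$ as many words containing the target as possible.

\begin{lemma}\label{l:pieces}
Let $j\ge1$. Every block of level $>j$ is a sequence of \emph{pieces} joined by single separators, where each piece is either a block of level $j+1$ or a word of $J_i$ for a jump $i$ with $l(i)\le j<i$. Consequently, it is also a sequence, joined by single separators, of blocks whose levels $l$ satisfy $j/2<l\le j+1$ and $2^l\ge r(2^j)$.
\end{lemma}

\begin{proof}
Use induction on the level. Each half of a block of level $i+1>j+1$ belongs to $W_i$ or $J_i$. A word of $J_i$ is either a piece or a sequence of blocks of level $l(i)>j$. This proves the first statement. The second follows from Lemma~\ref{l:levels}(a).
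\end{proof}

By compactness, there is an infinite word $\u$ each of whose prefixes is a prefix of a block.

\begin{lemma}\label{l:rec}
The word $\u$ is uniformly recurrent and contains all blocks.
\end{lemma}

\begin{proof}
There are infinitely many product steps. Otherwise, since $b_i\ge2$ and a merge is never followed by a jump, all late steps would be jumps. But a jump at least doubles $b_i$ and requires $b_i\le h_i\le i$.

Fix a block $x$. From the level of $x$ on, let $\theta_i>0$ be the proportion of words of $W_i$ containing $x$. No step decreases $\theta_i$, and a product step with target $x$ gives $\theta_{i+1}\ge\min\{1,2\theta_i\}$. So each block is the target only finitely often, and hence $\theta_m=1$ for some $m$. Then $x$ occurs in all blocks of level $\ge m$. By Lemma~\ref{l:pieces} with $j=2m$, it occurs in every factor of $\u$ of length $2^{2m+2}$.
\end{proof}

The \emph{skeleton} of a word is obtained by replacing every letter of $W_1$ with one blank symbol. By induction, all blocks of level $i$ have the same skeleton $P_i$.

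\begin{lemma}\label{l:skel}
Every period of $P_i$ exceeds $2^{i-3}$.
\end{lemma}

\begin{proof}
This is trivial for $P_1$ and $P_2$. Let $i\ge2$, and write $P_{i+1}=Qs_iP_i$. Suppose first that step $i$ is a jump, or that neither step $i$ nor step $i-1$ is a jump. Then $Q$, which has length $2^i-1$, has period $2^{i-1}$. Assume that $P_{i+1}$ has a period $q\le2^{i-1}$. By the theorem of Fine and Wilf \cite{FW}, $Q$ has period $\gcd(q,2^{i-1})$, and therefore so does $P_{i+1}$. But the central letter $s_i$ of $P_{i+1}$ and the central letter $s_{i-1}$ of its suffix $P_i$ are distinct and lie at distance $2^{i-1}$. So all periods of $P_{i+1}$ exceed $2^{i-1}$.

In the remaining case step $i-1$ is a jump. By the first case, all periods of $P_i$, and hence of $P_{i+1}$, exceed $2^{i-2}$.
\end{proof}

Put $\lambda_i=2^i|W_i|$. This sequence is nondecreasing, and a merge leaves it unchanged.

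\begin{lemma}\label{l:count}
For $m\ge3$ we have $p_\u(2^{m+1})\ge\lambda_m/8$ and $p_\u(2^m)\le16\lambda_{m+2}$.
\end{lemma}

\begin{proof}
For each $x\in W_m$ and $0\le s\le2^{m-3}$, take a factor of length $2^{m+1}$ in which $x$ occurs at position $s$. By Lemma~\ref{l:skel}, $s$ is the only position in this range at which $P_m$ occurs in the skeleton of the factor. So the factor determines $s$ and $x$. This proves the lower bound.

For the upper bound, let $j$ be the first step $\ge m+1$ that is not a merge. We count the factors of length $2^{j-1}$ according to their place among the pieces of Lemma~\ref{l:pieces}.
\begin{itemize}
\item[(i)] At most $\lambda_{j+1}$ factors lie inside blocks of level $j+1$.
\item[(ii)] A factor inside any other piece is a factor of the two-sided word $\cdots z_l0z_l0\,y_l\,0z_l0z_l\cdots$, for one of at most four values $l\le j$ (Lemma~\ref{l:levels}(b)). Each value gives at most $2\cdot2^l+2^{j-1}$ factors. The total is at most $12\cdot2^j\le2\lambda_{j+1}$.
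\item[(iii)] Every remaining factor contains exactly one separator between pieces. A block of level $j+1$ begins with a word of $C_j$ and ends with a word of $W_j$. Any other piece begins with a power of $z_l0$ and ends with a power of $0z_l$, both of length at least $2^{j-1}$. So the pieces have at most $|C_j|+4$ prefixes and at most $|W_j|+4$ suffixes of length $2^{j-1}$. Choosing also the separator and its position, we get at most
\[
2\cdot2^{j-1}(|W_j|+4)(|C_j|+4)\le10\cdot2^j|W_j||C_j|=5\lambda_{j+1}
\]
factors.
\end{itemize}
Thus $p_\u(2^m)\le p_\u(2^{j-1})\le8\lambda_{j+1}$. If $j=m+1$, we are done. Otherwise steps $m+1,\ldots,j-1$ are merges, and $\delta_j=0$ by Lemma~\ref{l:b}(b). Then $\lambda_{j+1}=2\lambda_{m+1}\le2\lambda_{m+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauge}, (b)$\Rightarrow$(a)]
Lemma~\ref{l:b}(c) gives $\lambda_i\le16g(2^i)$ and $\lambda_{i+4}\ge g(2^i)$. So $p_\u\approx g$ by Lemma~\ref{l:count}; in particular, $\u$ is aperiodic. It is uniformly recurrent by Lemma~\ref{l:rec}. Now let $2^{j+2}\le n<2^{j+3}$ with $j\ge1$. By Lemma~\ref{l:pieces}, every factor of length $n$ contains a block of a level $l$ with $2^l\ge r(2^j)\ge r(n)/8$. Lemma~\ref{l:skel} now gives $\rho_\u(n)\ge r(n)/64$.
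\end{proof}

\section{Encoding words into big languages}\label{s:transfer}

Throughout this section, $L=L_{k,\alpha}$ is a big language with growth rate $\gamma$, where $\alpha$ is $\beta$ or $\beta^+$. We put $H=\log\gamma$. An infinite word with all factors in $L$ has growth rate at most $\gamma$ and asymptotic critical exponent at most $\beta$. The next theorem shows that, boundary cases aside, the language imposes no other restriction on the order of magnitude of the complexity. It is modelled on Krieger's embedding theorem for shifts of finite type \cite{Kri}.

\begin{theorem}\label{t:transfer}
Let $\w$ be an infinite word, over any alphabet, with growth rate less than $\gamma$ and asymptotic critical exponent less than $\beta$. Then there is an infinite $\alpha$-power-free word $\u$ over $\Sigma_k$ such that $p_\u(n)=\Theta(p_\w(n))$. If $\w$ is uniformly recurrent, then so is $\u$.
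\end{theorem}

We need two lemmas. Both use nothing about $L$ beyond its definition and the inequality $\gamma>1$.

Call a word \emph{forbidden} if its exponent is not allowed in $L$. Fix an integer $B\ge1/(\beta-1)$. If $z$ is forbidden and has least period $q$, then its prefix and its suffix of length $|z|-q$ coincide. We call this word the \emph{excess} of $z$; its length is at least $|z|/(B+1)$. We also use the following observation several times.
\begin{itemize}
\item[($\dagger$)] Suppose that a word of length $e$ has two occurrences, each cut in at most one place. Then it has a factor of length at least $e/3$ whose two corresponding occurrences are both uncut.
\end{itemize}

The first lemma closes many words of $L$ into cycles. Its estimate for long repeated factors is of the kind used for return times by Ornstein and Weiss \cite{OW}.

\begin{lemma}\label{l:circ}
Let $C\ge B+1$ be an integer and let $\varepsilon>0$. For infinitely many $n$, at least $2^{(H-\varepsilon)n}$ words $x\in\Sigma_k^n$ have the following properties:
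\begin{enumerate}[(a)]
\item all factors of $x^\omega$ of length at most $n/3$ belong to $L$;
\item no word of length $\lceil n/C\rceil$ occurs twice in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of two-sided infinite words with all factors in $L$, and let $\sigma$ be the shift. The two-sided extendable words of $L$ have growth rate $\gamma$ \cite{Sh}, so $X$ has topological entropy $H$. Hence $X$ carries an ergodic invariant probability measure $\mu$ of entropy $H$ \cite[Chapter~8]{Wal}.

For $\xi\in X$, let $\pi(\xi,s,\ell)$ be the conditional probability of seeing the word $\xi[s,s+\ell)$ at position $s$, given the past $\xi(-\infty,s)$. The function $I(\xi)=-\log\pi(\xi,0,1)$ has mean $H$, and
\[
-\log\pi(\xi,s,\ell)=\sum_{j=s}^{s+\ell-1}I(\sigma^j\xi).
\]
Put $C'=3C$. By the ergodic theorem for $\sigma$ and $\sigma^{-1}$, for almost every $\xi$ this sum is $H\ell+o(\ell)$, uniformly in $|s|\le C'\ell$. Given an integer $R$, call $\xi$ \emph{typical} if $\pi(\xi,s,\ell)\le2^{-H\ell/2}$ whenever $\ell\ge R/C'$ and $|s|\le C'\ell$. The measure $1-\eta_R$ of the typical words tends to $1$ as $R\to\infty$. The definition of $\pi$ implies the following.
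\begin{itemize}
\item[($\star$)] Let $U$ be a word of length $\ell$ determined by $\xi(-\infty,s)$. Given this past, the event that $\xi[s,s+\ell)=U$ and $\pi(\xi,s,\ell)\le\theta$ has probability at most $\theta$.
\end{itemize}

\smallskip\noindent\emph{Two random loops.}
Choose $y\in\Sigma_k^R$ with the law of $\xi[-R,0)$. Given $y$, choose $\xi^1,\xi^2$ independently, each with the law $\mu$ conditioned on $\xi[-R,0)=y$. Let $M\ge R$. For $a=1,2$, let $t_a$ be the $M$th positive integer $t$ with $\xi^a[t-R,t)=y$, and put
\[
v_a=\xi^a[0,t_a),\qquad \zeta^a=\sigma^{t_a}\xi^a.
\]
Thus $v_a$ ends with $y$, and $yv_a\in L$. The first return map to a set preserves the conditioned measure, so each of $\xi^1,\xi^2,\zeta^1,\zeta^2$ has law $\mu$.

Call the outcome \emph{clean} if, for all $\ell\ge R/C'$ and all $s,s'\in[-C'\ell,C'\ell]$,
\begin{itemize}
\item[(i)] in each of these four words, the length-$\ell$ factors at $s$ and $s'$ differ if $s<s'$;
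\item[(ii)] if $a\ne b$ and $s'\ge0$, then $\xi^b[s',s'+\ell)$ differs from $\xi^a[s,s+\ell)$ and $\zeta^a[s,s+\ell)$.
\end{itemize}
An equality in (i) forces the factor at $s'$ to be a word determined by the past, even if the two occurrences overlap. So ($\star$) applies. It applies to (ii) as well, after conditioning on $\xi^a$: the past $\xi^b(-\infty,s')$ determines $y$, and $\xi^a,\xi^b$ are independent given $y$. Therefore the outcome fails to be clean with probability at most
\[
4\eta_R+\sum_{\ell\ge R/C'}8(2C'\ell+1)^2\,2^{-H\ell/2}.
\]
Fix $R$ such that this is less than $1/4$; the choice does not depend on $M$.

As $M\to\infty$, the ergodic theorem gives $t_1/t_2\to1$ almost surely. So for all large $M$, with probability at least $1/2$, the outcome is clean and
\begin{equation}\label{e:good}
\tfrac12\le t_1/t_2\le2,\qquad \pi(\xi^a,0,t_a)\le2^{-(H-\varepsilon/2)t_a}\quad(a=1,2).
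\end{equation}
For such an outcome put $x=v_1v_2$ and $n=|x|\ge2M$.

\smallskip\noindent\emph{The word $x$ satisfies (a) and (b).}
Suppose that $x^\omega$ has a forbidden factor $z$ with $|z|\le n/3\le\min\{t_1,t_2\}$. Then $z$ lies in $v_av_b$ and ends in $v_b$, for some $a\ne b$. Place the origin at the start of $v_b$, so that $v_av_b$ agrees with $\zeta^a$ at negative positions and with $\xi^b$ at the others. Since $yv_b\in L$, the word $z$ begins before position $-R$. So $|z|>R$, and $z$ lies within $[-|z|,|z|]$. Apply ($\dagger$) to the excess of $z$, cutting at the origin. We get a repeated word of length $\ell\ge|z|/C'$, and neither of its two occurrences crosses the origin. This contradicts (i) if they lie on the same side, and (ii) otherwise.

If (b) fails, apply ($\dagger$) with the cut between $v_1$ and $v_2$. We get a word of length $\ell\ge n/C'$ that occurs twice in one $v_a$, or once in each. This again contradicts (i) or (ii).

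\smallskip\noindent\emph{Counting.}
A given word of length $n$ has fewer than $n$ factorizations $v_1v_2$. By \eqref{e:good} and ($\star$), it arises as $x$ with probability at most $n2^{-(H-\varepsilon/2)n}$. If the lemma were false, we would get $\frac12\le\sum_{n\ge2M}n2^{-\varepsilon n/2}$ for all large $M$, which is absurd.
\end{proof}

The second lemma splits the cycles into segments that can be exchanged freely.

\begin{lemma}\label{l:code}
Let $N\ge4$ and $1<\gamma'<\gamma$. For infinitely many $n$ there are integers $n_1,\ldots,n_N\in\{\lfloor n/N\rfloor,\lceil n/N\rceil\}$ with sum $n$, and sets $K_c\subseteq\Sigma_k^{n_c}$ with $|K_c|\ge(\gamma')^{n_c}$, that have the following property. In every word of $(K_1\cdots K_N)^\omega$, the least period of every forbidden factor is divisible by $n$.
\end{lemma}

\begin{proof}
Choose $0<\varepsilon<1/(2N)$ with $N\varepsilon(2+2N\log k)<H-\log\gamma'$, and an integer $C>7(B+1)/\varepsilon$. Take a large $n$ given by Lemma~\ref{l:circ}. Put $\ell=\lceil n/C\rceil$ and $m=\lfloor\varepsilon n\rfloor$, so that $6(B+1)\ell\le m$. Fix lengths $n_c$ as in the statement, and cut every word of length $n$ into \emph{segments} of these lengths.

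Label the words of length $\ell$ independently at random. Each word receives each of the labels $0,\ldots,C-1$ with probability $n^{-2}$, and otherwise remains unlabelled. Say that a word $x$ from Lemma~\ref{l:circ} is \emph{accepted} if $x[j\ell,(j+1)\ell)$ has label $j$ whenever $(j+1)\ell\le n$, and its length-$\ell$ factors at all other positions are unlabelled. By property (b), this has probability at least $n^{-2C}(1-C/n^2)^n\ge n^{-2C}/2$. Fix a labelling that accepts at least this proportion of the words.

Classify the accepted words by the length-$m$ prefixes and suffixes of all their segments. The largest class $Y$ satisfies
\[
\log|Y|\ge(H-\varepsilon)n-2N\varepsilon n\log k-O(\log n).
\]
Let $K_c$ be the set of $c$th segments of the words of $Y$. By property (a), $K_c\subseteq L$, so $\log|K_c|\le(H+\varepsilon)n_c$ for large $n$. Since $|Y|\le|K_1|\cdots|K_N|$, we obtain
\[
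\log|K_c|\ge Hn_c-\varepsilon(2+2N\log k)n-O(\log n)\ge n_c\log\gamma'.
\]

Now take a word of $(K_1\cdots K_N)^\omega$. Each of its factors of length at most $m$ lies inside one segment, or inside the fixed suffix and prefix of two adjacent segments. So it is a factor of $x^\omega$ for some $x\in Y$, and belongs to $L$. Hence a forbidden factor $z$ is longer than $m$, and its excess has length at least $6\ell$.

Apply ($\dagger$) to the first $6\ell$ letters of the excess, cutting at segment boundaries. We get a word of length $2\ell$ with two occurrences at distance $q$, the least period of $z$, and each occurrence lies inside one segment. The first occurrence contains a factor of length $\ell$ whose position reduces to some $j\ell$ modulo $n$. This factor has label $j$. Its copy at distance $q$ also lies in a segment of an accepted word, so its position reduces to $j\ell$ as well. Thus $n$ divides $q$.
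\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Choose $\gamma'<\gamma$ larger than the growth rate of $\w$, and $\beta'<\beta$ larger than its asymptotic critical exponent. Choose $N\ge4$ with $4/N<\beta-\beta'$. Apply Lemma~\ref{l:code} with $n$ so large that $p_\w(n_c)\le(\gamma')^{n_c}$ for all $c$, and all factors of $\w$ of length at least $n$ have exponent less than $\beta'$.

For each $c$, fix an injection of the length-$n_c$ factors of $\w$ into $K_c$. Cut $\w$ into segments of lengths $n_1,\ldots,n_N,n_1,\ldots,n_N,\ldots$, and replace each segment by its image. Let $\u$ be the resulting word.

Suppose that $\u$ has a forbidden factor with least period $q$. Then $n$ divides $q$. Remove the incomplete segments at both ends of this factor; this deletes at most $4n/N\le4q/N$ letters. What remains has period $q$ and length greater than $\beta'q$. By injectivity, the factor of $\w$ at the same positions also has period $q$. This contradicts the choice of $n$, so $\u$ is $\alpha$-power-free.

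A factor of length $t$ in either word is determined by its position modulo $n$ and a factor of length $t+2n$ in the other word. If both alphabets have at most $A$ letters, then
\[
p_\u(t)\le nA^{2n}p_\w(t)\qquad\text{and}\qquad p_\w(t)\le nA^{2n}p_\u(t).
\]
Finally, in a uniformly recurrent word every prefix recurs with bounded gaps at positions divisible by $n$ \cite{Got}. This property passes from $\w$ to $\u$.
\end{proof}

\section{Subword complexity in big languages}\label{s:main}

We now state our main result.

\begin{theorem}\label{t:main}
Let $L_{k,\alpha}$ be big and let $f$ be nondecreasing. The following are equivalent:
\begin{enumerate}[(a)]
\item $f\approx p_\u$ for an infinite word $\u$ of finite critical exponent, over some alphabet;
\item $f\approx p_\u$ for a uniformly recurrent $\alpha$-power-free word $\u$ over $\Sigma_k$;
\item $f\approx g$ for a nondecreasing function $g$ such that $g(n)\ge n$ and $g(n)/n$ is submultiplicative.
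\end{enumerate}
\end{theorem}

To pass from Theorem~\ref{t:gauge} to Theorem~\ref{t:transfer}, we must lower the exponent. We do so by superposing a word of paperfolding type.

\begin{lemma}\label{l:overlay}
For every infinite word $\w$ and every $\varepsilon>0$, there is a word $\w'$ of critical exponent at most $1+\varepsilon$ such that $p_\w(n)\le p_{\w'}(n)=O(np_\w(n))$. If $\w$ is uniformly recurrent, $\w'$ can be chosen uniformly recurrent. If $\w$ is the word built in Section~\ref{ss:constr} for $r(n)=n$, then in addition $p_{\w'}\approx p_\w$.
\end{lemma}

\begin{proof}
In this proof, letters are numbered from $1$, and $\nu(i)$ is the exponent of $2$ in $i$. Choose $m\ge2$ with $2^{2-m}\le\varepsilon$. Let $\t$ be the word whose $i$th letter is
\[
t_i=\big(i\bmod2^m,\ (i/2^{\nu(i)})\bmod2^m\big).
\]
Suppose that $t_i=t_{i+q}$ for $e\ge1$ consecutive indices $i$. Then $a=\nu(q)\ge m$. None of these indices has $\nu(i)=a-m+1$, since the odd parts of $i$ and $i+q$ would then differ by an odd multiple of $2^{m-1}$. So $e<2^{a-m+2}\le\varepsilon q$, and $\t$ has critical exponent at most $1+\varepsilon$.

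A factor of $\t$ of length $2^j$ is determined by its position modulo $2^{j+m}$ and its one letter whose index is divisible by $2^j$. Hence $p_\t(n)=O(n)$, and the word $\w'=(w_1,t_1)(w_2,t_2)\cdots$ satisfies the first claim.

Let $\w$ be the word of Section~\ref{ss:constr} for $r(n)=n$. There are no jumps, so $w_i\in W_1$ for odd $i$, and $w_i=s_{\nu(i)}$ for even $i$. If $\nu(i)=\nu(q)+1$, then $\nu(i+q)=\nu(q)$, and so $w_i\ne w_{i+q}$. It follows that a factor of $\w$ of length $2^{j+1}$ determines its position modulo $2^j$. Therefore $p_{\w'}(2^j)\le4^mp_\w(2^{j+m+1})$, and $p_{\w'}\approx p_\w$.

Finally, if $\w$ is uniformly recurrent, replace $\w'$ by a uniformly recurrent word all of whose factors occur in $\w'$. Its first coordinate contains all factors of $\w$, so all the bounds persist.
\end{proof}

\begin{corollary}\label{c:rates}
Let $L_{k,\alpha}$ have growth rate $\gamma>1$.
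\begin{enumerate}[(a)]
\item For every infinite word $\w$ of growth rate less than $\gamma$, some infinite $\alpha$-power-free word $\u$ over $\Sigma_k$ satisfies $p_\u(n)=\Omega(p_\w(n))$ and $p_\u(n)=O(np_\w(n))$.
\item The growth rates of infinite $\alpha$-power-free words over $\Sigma_k$ form the interval $[1,\gamma]$. Every value less than $\gamma$ is attained by a uniformly recurrent word.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Lemma~\ref{l:overlay} with $1+\varepsilon<\beta$, and then Theorem~\ref{t:transfer}. Both steps preserve uniform recurrence. Grillenberger \cite{Gri} constructed uniformly recurrent words of every growth rate $\ge1$, which gives (b) for the values below $\gamma$. For the value $\gamma$, take the right half of a generic point of the measure $\mu$ from the proof of Lemma~\ref{l:circ}. It contains every word of positive measure, so its growth rate is at least $2^H=\gamma$.
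\end{proof}

In \cite{SS}, the existence of a word of growth rate $\gamma$ was derived from the Restivo--Salemi property. As the last argument shows, this follows from standard ergodic theory with no hypothesis.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (b) implies (a). Theorem~\ref{t:gauge} with $r(n)=n$ shows that (a) implies (c). Assume (c). By submultiplicativity, the limit $\theta=\lim g(n)^{1/n}$ exists, and $\theta^n\le g(n)/n\le g(1)^n$.

If $\theta>1$, then $g\approx2^n$, and any uniformly recurrent word of growth rate greater than $1$ from Corollary~\ref{c:rates}(b) will do.

If $\theta=1$, take the word of Section~\ref{ss:constr} for $g$ and $r(n)=n$, and apply Lemma~\ref{l:overlay} with $1+\varepsilon<\beta$. We get a uniformly recurrent word of complexity $\approx g$, growth rate $1$, and critical exponent less than $\beta$. Theorem~\ref{t:transfer} turns it into the required word.
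\end{proof}

For functions of moderate growth, no rescaling of the argument is needed.

\begin{corollary}
Let $L_{k,\alpha}$ be big. Let $f$ be nondecreasing, with $f(n)\ge n$ and $f(2n)=O(f(n))$. Then some uniformly recurrent $\alpha$-power-free word over $\Sigma_k$ has complexity $\Theta(f(n))$.
\end{corollary}

\begin{proof}
Let $f(2n)\le Cf(n)$ with $C\ge1$. For $m\le n$ we have $f(m+n)/(m+n)\le Cf(n)/n$, so $g=Cf$ satisfies \eqref{e:main}. For such $f$, the relation $p_\u\approx f$ implies $p_\u=\Theta(f)$.
\end{proof}

Thus, over two letters, the passage from $\frac73$ to $(\frac73)^+$ changes the picture completely. At $\frac73$ only linear complexity is possible \cite{SS}. At $(\frac73)^+$ we find, up to equivalence, the complexity of every word of finite critical exponent over every alphabet.

The encoding in Theorem~\ref{t:transfer} depends on the position modulo a fixed integer. Removing this dependence would give a full analogue of Krieger's theorem.

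\begin{openquestion}
Under the hypotheses of Theorem~\ref{t:transfer}, is the subshift generated by $\w$ topologically conjugate to a subshift of two-sided $\alpha$-power-free words over $\Sigma_k$? Here the subshift consists of the two-sided words all of whose factors occur in $\w$.
\end{openquestion}

\end{document}
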